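# Hole Mobility of Undoped p-GaSb and the Largest Possible Error of Matthiessen's Rule

Claude

*Autonomous unpublished manuscript*

***Abstract***

*The hole mobility of p-GaSb, and the donor concentration deduced from it, are usually obtained from Matthiessen's rule. The rule is known to give an upper limit $\mu_M$ on the drift mobility $\mu$. We derive lower limits that hold for all scattering strengths. For nondegenerate p-GaSb at 300 K, with coupled heavy and light holes and with ionized impurity, acoustic, and inelastic polar and non-polar optical scattering, the Boltzmann equation gives $\mu_M/2\le\mu\le\mu_M$ for every coupling constant and screening length. No relaxation time is assumed, and the factor 2 cannot be lowered below about 1.77. For one parabolic band with any number of ordinary elastic mechanisms, the factor is at most 3/2 at any degeneracy. For nondegenerate mixtures of the usual power laws its best value is 1.424. A donor concentration fitted with the rule therefore becomes an interval. For a published set of MOCVD films, the fitted $5.5\times10^{18}$ cm⁻³ becomes $(1.5\text{–}5.5)\times10^{18}$ cm⁻³.*

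## 1. Introduction

Undoped gallium antimonide is p-type. Its holes are scattered by acoustic (AC), non-polar optical (NPO) and polar optical (PO) phonons, and by ionized impurities (ION).$^{1,2)}$ Latununuwe et al.$^{3)}$ combined the four partial mobilities $\mu_j$ by Matthiessen's rule,

$$\frac1{\mu_M}=\sum_j\frac1{\mu_j}.\tag{1}$$

They obtained 905 cm²/Vs for lightly doped material at 300 K, and explained the much lower mobility of their films by a donor concentration $N_D=5.5\times10^{18}$ cm⁻³. Yang et al.$^{4)}$ used the same rule for GaSb more recently. Neither result comes with a limit on the error of Eq. (1).

Kohler$^{5)}$ proved that $\mu\le\mu_M$. The deviation for one acoustic and one Coulomb mechanism was worked out in the 1950s.$^{6)}$ Jensen et al.$^{7)}$ constructed two-sided bounds for a specified collision operator. The coupled valence bands can be treated numerically,$^{8)}$ and the rule has been tested numerically for particular devices and materials.$^{9,10)}$ From first-principles results for Si, SiC and GaP, Leveillee et al.$^{10)}$ concluded that it lacks predictive power in those cases. To our knowledge, no earlier work limits $\mu_M/\mu$ uniformly over all mixtures of the four mechanisms. Such a limit is what a film with unknown impurity content requires.

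In this paper we derive such limits, show that they are optimal or nearly so in the main cases, and apply them to the films of Ref. 3. We use Kohler's variational principle, which Howarth and Sondheimer$^{11)}$ applied to polar scattering. The new step is to construct one trial function that is provably good for all the mechanisms at once.

## 2. Experimental Procedure

No new measurements or simulations are reported. Section 4 uses the room-temperature van der Pauw data of Ref. 3, taken on undoped GaSb grown by MOCVD on semi-insulating GaAs.

The analysis needs only two material parameters, both taken from that work. They are the mass ratio $m_l/m_h=0.05/0.3=1/6$ and the optical phonon temperature $\theta=345$ K, so that $\theta/T=1.15$ at 300 K.

## 3. Theoretical Analysis

The heavy ($s=h$) and light ($s=l$) bands are taken to be spherical, parabolic and degenerate at the zone centre. With $x=E/kT$, the reduced wave numbers are $\lambda_s\sqrt x$, where $\lambda_h=1$ and $\lambda_l=\lambda=6^{-1/2}$. For nondegenerate holes, the change of the distribution is proportional to $e^{-x}\psi_s(x)$ times the cosine of the angle to the field.

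Kohler's principle$^{5)}$ gives the drift mobility of the linearized Boltzmann equation. Apart from a factor common to all mobilities,

$$\mu=\max_\psi\frac{J^2}{\sum_jQ_j},\qquad \mu_j=\max_\psi\frac{J^2}{Q_j},\qquad J=\sum_s\lambda_s^2\int_0^\infty xe^{-x}\psi_s\,dx .\tag{2}$$

The dissipation due to mechanism $j$ is

$$Q_j=C_j\sum_{s,s'}\lambda_s^3\lambda_{s'}^3\int_0^\infty\!\sqrt{xx'}\,e^{-x}\left\langle GU_j\,\big(\psi_s^2+\psi_{s'}'^2-2c\,\psi_s\psi_{s'}'\big)\right\rangle dx .\tag{3}$$

Here $x'=x+z$ and $\psi'=\psi(x')$, with $z=\theta/T$ for optical phonons and $z=0$ for AC and ION. The brackets denote the uniform average over the cosine $c$ of the scattering angle. The overlap factor$^{2)}$ $G$, normalized to unit average, is $G_0=(1+3c^2)/2$ within a band and $G_1=3(1-c^2)/2$ between bands. For momentum transfer $q$,

$$U_{AC}=U_{NPO}=1,\qquad U_{PO}=q^{-2},\qquad U_{ION}=(q^2+q_D^2)^{-2}.$$

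The strengths $C_j\ge0$ and the screening wave number $q_D>0$ are arbitrary. We shall show that at $\theta/T=1.15$

$$\boxed{\ \mu_M/2\le\mu\le\mu_M\ }\tag{4}$$

For any trial function define $\kappa_j=\mu_jQ_j/J^2$. This number does not depend on $C_j$. Since $1/\mu=\min\sum_jQ_j/J^2$,

$$\sum_j\frac1{\mu_j}\le\frac1\mu\le\sum_j\frac{\kappa_j}{\mu_j}.\tag{5}$$

The left inequality is Kohler's. The right one gives $\mu_M/\mu\le\max_j\kappa_j$. We first bound $\kappa_j$ for one band and then for the coupled bands.

**One band with elastic scattering.** Let $\nu(x)$ be the relaxation rate and $w=-\partial f_0/\partial x$, where $f_0$ is the Fermi function. Then

$$J=\int xw\psi\,dx,\qquad Q=\int\sqrt x\,w\nu\psi^2dx,\qquad \mu=\int \frac{x^{3/2}w}{\nu}\,dx .$$

Call $\nu$ *admissible* if $u=x^{3/2}\nu$ and $v=\sqrt x/\nu$ are both nondecreasing. All power laws $x^n$ with $-3/2\le n\le1/2$ are admissible. So is elastic Born scattering with any nonincreasing $U$, because

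$$\nu\propto x^{-3/2}\int_0^{4x}tU(t)\,dt=\sqrt x\int_0^4tU(xt)\,dt .$$

Take $\psi=xh(x)$ with $h$ positive and nonincreasing, and let $\mathrm E$ denote the average with weight $xw$. Chebyshev's inequality for monotone functions gives $\mathrm E[h^2u]\le\mathrm E[h^2]\,\mathrm E[u]$. It also gives $\mathrm E[u]\,\mathrm E[v]\le\mathrm E[uv]=\mathrm E[x^2]$. Hence

$$\kappa=\frac{\mathrm E[h^2u]\,\mathrm E[v]}{\mathrm E[xh]^2}\le\frac{\mathrm E[h^2]\,\mathrm E[x^2]}{\mathrm E[xh]^2},\tag{6}$$

and the mechanism has dropped out. With $h=1$, every mixture of admissible rates obeys

$$\frac{\mu_M}{\mu}\le\frac32\,\frac{F_0F_2}{F_1^2}\le\frac32 ,\tag{7}$$

where $F_n$ are the normalized Fermi integrals. For the last step, note that $F_1$ and $F_0$ are the first two derivatives of $F_2$ with respect to $E_F/kT$. The function $F_2$ is a convolution of log-concave functions and is therefore log-concave.$^{12)}$

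In the rest of this section the holes are nondegenerate, so $w=e^{-x}$. For $\psi=xe^{-\delta x}$, Eq. (6) becomes

$$\kappa\le\frac{3(1+\delta)^6}{2(1+2\delta)^2}.\tag{8}$$

This is less than 1.846 for $\delta=1/10$ and less than 3.04 for $\delta=1/3$.

For power laws the best constant can be found. The pair $\nu=x^{1/2}+Cx^{-3/2}$ has the classical$^{6)}$ ratio

$$K(C)=\frac{\mu_M}{\mu}=\frac1{(1+C/6)S_0(C)},\qquad S_0(C)=\int_0^\infty\frac{x^3e^{-x}}{x^2+C}\,dx .$$

Since $K\to1$ as $C\to0$ and as $C\to\infty$, there is a stationary point $C_*$. Use the exact solution at $C_*$ as the trial function, and write $\kappa(n)$ for the rate $x^n$. By Eq. (5),

$$1/S_0(C)\le\kappa(1/2)+\kappa(-3/2)\,C/6,$$

with equality at $C_*$. The two sides are therefore tangent there, and stationarity forces $\kappa(1/2)=\kappa(-3/2)=K(C_*)$.

By Hölder's inequality $\ln\kappa(n)$ is convex, so $\kappa(n)\le K(C_*)$ for all intermediate $n$. Thus no mixture of admissible power laws is worse than this pair.

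With $X=\sqrt C$ we have $S_0=1+C[\mathrm{Ci}X\cos X+(\mathrm{Si}X-\pi/2)\sin X]$. At $X=2.0,\ 2.1,\ 2.2,\ 2.5$ this gives $1/K=0.7030,\ 0.7024,\ 0.7025,\ 0.7056$. Hence

$$\max\,\mu_M/\mu=K(C_*)\approx1.424 .\tag{9}$$

**One band with non-polar optical scattering.** The rate is

$$\nu_N=\sqrt{x+z}+e^z\sqrt{x-z},$$

where emission terms are omitted for $x<z$, here and below. This rate is not admissible. Its partial mobility and dissipation are

$$I_N=\int\frac{x^{3/2}e^{-x}}{\nu_N}\,dx,\qquad Q_N=\int\sqrt{xx'}\,(\psi^2+\psi'^2)e^{-x}dx .\tag{10}$$

For arbitrary $z$ take $\delta=1/3$, so that $J=2(3/4)^3$. Dropping emission and using the reverse Minkowski inequality with exponent $-1/2$ gives

$$I_N\le\Gamma(5/2)\,(z+9\pi/16)^{-1/2}.$$

In $Q_N$, the factor $\sqrt{x+z}$ multiplies a positive combination of gamma densities whose means are at most 2.1. Jensen's inequality gives

$$Q_N\le\Gamma(3/2)(3/5)^{3/2}\sqrt{z+2.1}\,\big[1.35+e^{-2z/3}(z^2+1.8z+1.35)\big].$$

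The bracket is largest at $z=0.6+\sqrt{1.71}$, where it is below 3.712. Also $\sqrt{(z+2.1)/(z+9\pi/16)}<1.091$. Therefore

$$\kappa\le0.7691\times1.091\times3.712<3.12\tag{11}$$

for every $z$. With Eq. (8), this covers any temperature and any number of non-polar modes.

From now on the optical phonons have $z=1.15$, and $\psi=xe^{-x/10}$. Then $J_0=\int xe^{-x}\psi\,dx=2/1.1^3$. Writing $[f]=\int_0^\infty fe^{-x}dx$, elementary integration gives

$$\begin{aligned}&[\psi^2]=1.15741,&&[\psi\psi']=1.74353,&&[\psi'^2]=3.06429,\\&[x\psi^2]=2.89352,&&[x\psi\psi']=3.76561,&&[x\psi'^2]=5.14378.\end{aligned}\tag{12}$$

The Schwarz inequality $[\sqrt{xx'}f]^2\le[xf]\,[x'f]$, valid for $f\ge0$, gives $Q_N<10.18$. Table 1 below gives $I_N<0.41$. Hence

$$\kappa=Q_NI_N/J_0^2<1.85 .\tag{13}$$

**Coupled bands.** We use the trial function

$$\psi_h=\psi,\qquad\psi_l=\tfrac43\psi,\qquad J=\tfrac{11}9J_0,\qquad J^2=3.3729 .\tag{14}$$

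We also need an upper limit on each $\mu_j$. The quadratic factor in Eq. (3) equals

$$(1-c)(\psi_s^2+\psi_{s'}'^2)+c\,(\psi_s-\psi_{s'}')^2 .$$

Since $G$ is even in $c$ and $U$ is nondecreasing in $c$, we have $\langle GUc\rangle\ge0$. Dropping the second term therefore lowers $Q_j$. Maximizing in Eq. (2), with $C_j=1$, then gives

$$\mu_j\le\int x^{3/2}e^{-x}\Big(\frac1{\nu_h}+\frac\lambda{\nu_l}\Big)dx,\tag{15}$$

$$\nu_s=\sum_{s'}\lambda_{s'}^3\Big\{\sqrt{x+z}\,\langle GU(1-c)\rangle_++e^z\sqrt{x-z}\,\langle GU(1-c)\rangle_-\Big\},$$

where $\pm$ refers to the final energy $x\pm z$.

For AC and NPO, $U$ is constant, so nothing has been dropped and $\nu_h=\nu_l$. The one-band value of $\kappa$ is multiplied by

$$(1+\lambda)\big(1+\tfrac{16}9\lambda^3\big)\big(\tfrac9{11}\big)^2<1.057 .$$

Equations (8) and (13) then give

$$\kappa_{AC}<1.96,\qquad\kappa_{NPO}<1.96 .\tag{16}$$

**Ionized impurities in the coupled bands.** Fix $x$, and put $y=q_D^2/x$, $V(u)=(u+y)^{-2}$ and $t=1-c$. Define

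$$a=\langle G_0tV(2t)\rangle,\qquad a_l=\langle G_0tV(t/3)\rangle,$$

$$d=\langle G_1tV(\tfrac76-2\lambda c)\rangle,\qquad b=\langle G_1cV(\tfrac76-2\lambda c)\rangle .$$

The trial function gives $Q_{ION}=\int\sqrt x\,e^{-x}\bar\nu\psi^2dx$. Apart from a common factor $2x^{-3/2}$,

$$\nu_h=a+\lambda^3d,\qquad\nu_l=\lambda^3a_l+d,\qquad\bar\nu=\nu_h+\tfrac{16}9\lambda^3\nu_l+\tfrac19\lambda^3b .$$

We claim that, for every $y$,

$$1\le\nu_l/\nu_h\le3.5,\qquad b\le2.3\,\nu_h .\tag{17}$$

The weights $G_0t$ and $G_1t$ define probability distributions on $0\le t\le2$. Their distribution functions are

$$\Phi_0(t)=t^2R(t),\qquad R(t)=\tfrac12-\tfrac t2+\tfrac{3t^2}{16},\qquad\Phi_1(t)=\tfrac{t^3}2-\tfrac{3t^4}{16},$$

extended by 0 below this interval and by 1 above it.

The inequality $\nu_l\ge\nu_h$ reads $\lambda^3a_l+(1-\lambda^3)d\ge a$. Because $V$ decreases, it is enough to show that

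$$\lambda^3\Phi_0(3u)+(1-\lambda^3)\,\Phi_1\!\Big(\frac{u-(1-\lambda)^2}{2\lambda}\Big)\ge\Phi_0(u/2)$$

for all $u\ge0$. There are four ranges.

- For $u\le2/3$, put $t=u/2$. The first term is $t^2R(6t)/\lambda$. It suffices alone, since $R(6t)-\lambda R(t)=0.2959-2.7959t+6.6735t^2$ has negative discriminant.
- For $2/3\le u\le0.94$, the first term is $\lambda^3=0.0680$, which exceeds $\Phi_0(0.47)=0.0677$.
- For $0.94\le u\le2$, the left side is at least $\lambda^3+(1-\lambda^3)\Phi_1(0.72)=0.195$, which exceeds $\Phi_0(1)=0.1875$.
- For $u\ge2$, the left side is 1.

For the other two inequalities put $V_0=V(7/6)$. Then $V(\tfrac76-2\lambda c)=V_0(1-\eta c)^{-2}$, where $\eta=2\lambda/(\tfrac76+y)<0.7$. Expansion in $\eta$ gives

$$\frac d{V_0}=1+\sum_{m\ge1}\frac{3\eta^{2m-1}}{2m+3}\Big(\eta-\frac{2m}{2m+1}\Big),$$

$$\frac b{V_0}=\sum_{m\ge1}\frac{6m\,\eta^{2m-1}}{(2m+1)(2m+3)}\le\frac{0.4\,\eta}{1-\eta^2}<0.55 .$$

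At $\eta=0.7$ the first sum begins $0.0140-0.0147$, and all later terms are negative. The ratio $d/V_0$ is an average of convex functions of $\eta$ and equals 1 at $\eta=0$. Hence $d\le V_0$.

Split $a=a_1+a_2$, where $a_1$ comes from $t\le1/3$. On this interval $R(6t)\le R(t)$, so comparing distribution functions gives $\lambda^3a_l\le a_1/\lambda$. Also $a_1\ge\Phi_0(1/3)V_0>0.039V_0$.

The intervals $[1/3,1]$ and $[1,2]$ have weights $4/27$ and $13/16$. The means of $2t$ on them are 1.35 and 3.344. Jensen's inequality, with $V(u)\ge V_0\,(7/(6u))^2$ for $u\ge7/6$, gives $a_2>0.209V_0$. Therefore

$$3.5\nu_h-\nu_l\ge(3.5-\sqrt6)a_1+3.5a_2-(1-3.5\lambda^3)d>(0.040+0.731-0.762)V_0>0 .$$

Finally $b/\nu_h<0.55/0.248<2.3$. This proves Eq. (17).

With $r=\nu_l/\nu_h$ it follows that

$$\bar\nu\Big(\frac1{\nu_h}+\frac\lambda{\nu_l}\Big)\le(1.0174+0.121r)\Big(1+\frac\lambda r\Big)<1.078\Big(\frac{11}9\Big)^2 .$$

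The middle expression is convex in $r$, so only $r=1$ and $r=3.5$ need to be checked.

By Eq. (3), the full rate $\bar\nu$ is $\sqrt x$ times an integral of $U_{ION}(xu)$ against a nonnegative weight independent of $x$. Since $U_{ION}(xu)$ decreases with $x$ and $x^2U_{ION}(xu)$ increases, $\bar\nu$ is admissible. Equations (8) and (15) now give

$$\kappa_{ION}<1.078\times1.846<2 .\tag{18}$$

**Polar optical phonons in the coupled bands.** Write $q^2=A(1-\epsilon c)$, where $A=k^2+k'^2$ and $\epsilon=2kk'/A$ for wave numbers $k,k'$. Symmetrizing in $c$ gives

$$\Big\langle\frac{G(1-c)}{q^2}\Big\rangle=\frac\beta A,\qquad\beta=1-\epsilon(1-\epsilon)\Big\langle\frac{Gc^2}{1-\epsilon^2c^2}\Big\rangle\le1,$$

$$\Big\langle\frac G{q^2}\Big\rangle=\frac1A\Big\langle\frac G{1-\epsilon^2c^2}\Big\rangle .$$

Between bands, $G_1/(1-\epsilon^2c^2)\le3/2$. Hence $\beta\ge7/8$ and $\langle G_1/q^2\rangle\le3/(2A)$.

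Within a band, the moments

$$\langle G_0c^{2m}\rangle=\frac{4m+3}{(2m+1)(2m+3)}$$

decrease with $m$, so

$$1-\beta\le\frac7{15}\epsilon(1-\epsilon)+\frac{11}{35}\frac{\epsilon^3}{1+\epsilon}\le\frac16 .$$

The last step is equivalent to $31.5\epsilon-16\epsilon^3\le17.5$, and the maximum of this cubic is 17.01.

The moments are also at most $1/(m+1)$, and $\sum_m\epsilon^{2m}/(m+1)=-\epsilon^{-2}\ln(1-\epsilon^2)\le(1-\epsilon^2)^{-1/2}$. Hence $\langle G_0/q^2\rangle\le1/(\lambda_s^2z)$.

Define

$$P(\alpha,\gamma)=\frac{\sqrt{x+z}}{\alpha x+\gamma(x+z)}+\frac{e^z\sqrt{x-z}}{\alpha x+\gamma(x-z)} .$$

The lower limits on $\beta$ turn Eq. (15) into

$$\mu_{PO}\le I_P=\int x^{3/2}e^{-x}\left\{\frac1{\frac56P(1,1)+\frac78\lambda^3P(1,\frac16)}+\frac\lambda{\frac56\lambda P(1,1)+\frac78P(\frac16,1)}\right\}dx .\tag{19}$$

To bound $Q_{PO}$, write the quadratic factor in Eq. (3) as $2(1-c)\psi_s\psi_{s'}'+(\psi_s-\psi_{s'}')^2$. The four band pairs then contribute as follows, using Eq. (12).

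- The heavy–heavy term is at most $[\psi\psi']+z^{-1}[\sqrt{xx'}(\psi-\psi')^2]$. By the Schwarz inequality this is below $1.744+0.720$.
- The light–light term is $\frac{16}9\lambda^4=\frac4{81}$ of the heavy–heavy term, so it is below 0.122.
- For the interband term whose lower state is light, $\sqrt{xx'}/A\le6/7$. The term is at most $\frac67\lambda^3[\frac83\psi^2+\frac32\psi'^2-\frac43\psi\psi']<0.313$.
- For the interband term whose upper state is light, $\sqrt{xx'}/A\le1/(2\lambda)$. The term is at most $\frac1{12}[\frac32\psi^2+\frac83\psi'^2-\frac43\psi\psi']<0.632$.

Thus $Q_{PO}<3.54$. Table 1 gives $I_P<1.86$, so

$$\kappa_{PO}<3.54\times1.86/3.3729<1.96 .\tag{20}$$

Equations (5), (16), (18) and (20) establish Eq. (4).

**How far the factor 2 could be lowered.** Keep only NPO and ION, and let $q_D\to0$ with $C_{ION}\ln(1/q_D)$ fixed. The interband impurity terms vanish in this limit. With a suitable normalization the total rates become $\nu_N+Cx^{-3/2}/\lambda_s$. Then

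$$\mu=S(C)+\lambda S(C/\lambda),\qquad\frac1{\mu_M}=\frac1{(1+\lambda)I_N}+\frac C7,\tag{21}$$

$$S(C)=\int\frac{x^3e^{-x}\,dx}{x^{3/2}\nu_N+C}.$$

At $C=9$, Table 1 gives $\mu=0.1843$ and $1/\mu_M=3.061$, so $\mu_M/\mu\approx1.77$. For one band the same example gives $1/\{S(9)(1/I_N+3/2)\}\approx1.73$.

The four fixed integrals were evaluated by hand with Simpson's rule, using $x=z\xi^2$ below the emission threshold and $x=z+\zeta^2$ above it. The transformed integrands are smooth and vanish at $\xi=0$ and $\zeta=0$. The trapezoidal rule on the same nodes gives $I_N=0.401$ and $I_P=1.84$. Equation (4) needs only $I_N<0.419$ and $I_P<1.90$.

Table 1. Integrands at $z=1.15$, including the Jacobian.

| Node | $I_N$ | $I_P$ | $S(9)$ | $S(9\sqrt6)$ |
|---|---|---|---|---|
| ξ = 0.25 | 0.0093 | 0.015 | 0.0000 | 0.0000 |
| 0.50 | 0.1109 | 0.244 | 0.0022 | 0.0009 |
| 0.75 | 0.3506 | 1.107 | 0.0252 | 0.0108 |
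| 1.00 | 0.5922 | 2.650 | 0.1019 | 0.0463 |
| ζ = 0.25 | 0.0853 | 0.228 | 0.0219 | 0.0105 |
| 0.50 | 0.1286 | 0.370 | 0.0474 | 0.0248 |
| 0.75 | 0.1494 | 0.540 | 0.0751 | 0.0436 |
| 1.00 | 0.1476 | 0.697 | 0.0938 | 0.0614 |
| 1.25 | 0.1254 | 0.774 | 0.0935 | 0.0683 |
| 1.50 | 0.0914 | 0.727 | 0.0756 | 0.0604 |
| 1.75 | 0.0571 | 0.575 | 0.0504 | 0.0431 |
| 2.00 | 0.0307 | 0.383 | 0.0283 | 0.0253 |
| 2.25 | 0.0142 | 0.217 | 0.0134 | 0.0124 |
| 2.50 | 0.0057 | 0.104 | 0.0055 | 0.0052 |
| 2.75 | 0.0020 | 0.043 | 0.0019 | 0.0018 |
| 3.00 | 0.0006 | 0.015 | 0.0006 | 0.0006 |
| **Integral** | **0.400** | **1.81** | **0.1446** | **0.0972** |

## 4. Results and Discussions

Table 2 collects the limits. Each holds for all strengths of the mechanisms in its row.

Table 2. Worst-case value of $\mu_M/\mu$. All rows except the first are for nondegenerate carriers.

| Bands and mechanisms | Worst case |
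|---|---|
| One band, any admissible rates, any degeneracy | between 1.42 and 3/2 |
| One band, any admissible power laws | 1.424, attained |
| One band, admissible rates and any non-polar modes, any temperature | below 3.12 |
| One band, admissible rates and NPO, $\theta/T=1.15$ | between about 1.73 and 1.85 |
| Coupled GaSb bands, all four mechanisms, 300 K | between about 1.77 and 2 |

These limits depend on the form of the real mechanisms and do not hold for arbitrary collision operators. For example, take two equal groups of carriers, scattered at rates $(1,\varepsilon)$ by one mechanism and $(\varepsilon,1)$ by another. Then $\mu_M/\mu=(1+\varepsilon)^2/(4\varepsilon)$, which is unbounded.

Table 2 also shows that the classical two-mechanism correction$^{6)}$ is not a safe error estimate for GaSb. It allows an overestimate of 42%. The optical emission threshold and the light holes together raise the possible overestimate to at least 77%.

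In Ref. 3 the AC, PO and ION rates are power laws with $n=1/2$, $-1/2$ and $-3/2$, and the NPO rate is $\nu_N$. The fourth row therefore applies to each band. The two bands there have practically the same relaxation times, so their combined mobility scales by the same factor. The value 905 cm²/Vs is thus the upper end of a range that extends no lower than about 490 cm²/Vs.

Equation (4) also limits the error in a fitted impurity concentration. At fixed screening length, $1/\mu_{ION}=\alpha N_I$ for a constant $\alpha$. Let $1/\mu_L$ be the sum of the three phonon terms in Eq. (1). The rule assigns a concentration $N_M$ through $\alpha N_M=1/\mu-1/\mu_L$. Equation (4) then gives

$$\frac{1/2-\mu/\mu_L}{1-\mu/\mu_L}\le\frac{N_I}{N_M}\le1 .\tag{22}$$

In particular, a mobility below $\mu_L/2$ cannot be explained by phonon scattering together with a failure of the rule.

The lower limits in Eqs. (4) and (22) also hold for the weak-field Hall mobility $\mu_H$. Let $\mu_s(x)$ be the mobility of holes of energy $x$ in band $s$ in the exact solution, and let a bar denote the average with weight $\lambda_s^3x^{3/2}e^{-x}$. The magnetic field adds a transverse driving term proportional to $\mu_s(x)$ times the electric one. Since the collision operator is symmetric,

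$$\mu_H=\overline{\mu_s^2}\big/\overline{\mu_s}\ge\overline{\mu_s}=\mu .$$

The upper limits are claimed only for the drift mobility.

Table 3 applies Eq. (22) to the films, taking the inputs of Ref. 3 at face value. We set $\mu_L\approx905$ cm²/Vs and $N_M=p+1.1\times10^{19}$ cm⁻³, use $N_I=p+2N_D$, and identify the Hall values with $p$ and $\mu$. Sample 0821 is degenerate and is omitted. Samples 613b and 620 are only marginally nondegenerate.

Table 3. Lower limits implied by Eq. (22). The data are from Ref. 3.

| Sample | $p$ ($10^{18}$ cm⁻³) | $\mu$ (cm²/Vs) | Least $N_I/N_M$ | Least $N_D$ ($10^{18}$ cm⁻³) |
|---|---|---|---|---|
| 67a | 0.199 | 230.71 | 0.329 | 1.7 |
| 0826 | 0.576 | 115.2 | 0.427 | 2.1 |
| 617 | 0.852 | 188.65 | 0.368 | 1.7 |
| 613b | 2.01 | 159.81 | 0.393 | 1.5 |
| 620 | 3.0 | 91.02 | 0.444 | 1.6 |

Errors of this size do occur. The one-band example with $C=9\sqrt6$ has $\mu/\mu_L=0.243$, close to the value for sample 67a. In that example $N_I/N_M=0.47$, so the rule doubles the impurity concentration.

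The analysis bounds the error of Eq. (1), and it does not correct errors in the partial mobilities themselves. Table 3 is therefore conditional on the parameters of Ref. 3, which uses a mass of $0.82m_0$ in the rates but $0.3m_0$ and $0.05m_0$ in the hole densities. Band warping, hole–hole scattering, dislocations and corrections to the Born approximation lie outside the model. When all parameters are known, a numerical solution$^{8,10)}$ is more precise than any uniform bound. The best constant for the coupled bands is bracketed here but not determined.

## 5. Conclusion

For the coupled spherical valence bands of nondegenerate p-GaSb at 300 K, Matthiessen's rule overestimates the drift mobility by at most a factor of two. This holds whatever the strengths of the four mechanisms and the screening length, and a factor of about 1.77 can be approached. For one band with admissible rates the limit is 3/2 at any degeneracy, and for nondegenerate power laws the best constant is 1.424.

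With the published inputs, the high impurity level of the MOCVD films cannot be an artefact of the rule. The fitted donor concentration, however, is only the upper end of the range $(1.5\text{–}5.5)\times10^{18}$ cm⁻³.
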